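# The S-matrix of an AdS₃ bubble from an exact AdS₃ at all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact relation between scattering from an AdS₃ bubble (the static 5D black hole with three charges) and the response of an exact AdS₃ (the BTZ black hole). It holds for all 128 bosonic polarizations of type IIB supergravity on T⁵ and in every partial wave. Neither the dilute gas limit nor the low energy limit is taken. The reflection matrix splits into independent channels. Apart from degenerate cases, each amplitude is a fractional linear function of the BTZ response of a scalar, whose weight and normalization do not depend on the boundary condition at the horizon. We compute both, through convergent matrix products, for the s-wave fixed scalars and for all partial waves of the 96 polarizations carried by the intermediate scalars and their vector partners.

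## I. Introduction

The low energy absorption cross sections of the D1-D5-P black hole have the form of two-dimensional thermal correlators. This was found for free scalars [1], for fixed scalars [2,3] and, in several limits, for intermediate scalars [4]. Following the AdS bubble picture of [5], Lee and Myung [6] compared these cross sections with those of an exact AdS₃. They found the same forms in the dilute gas and low energy limits, with a mismatch of a factor 3 for the dilaton. They suggested that in these limits the S-matrix of the bubble can be derived from an exact AdS₃.

For a free scalar much more is now known. The two-temperature structure persists for general charges [7] and is tied to the monodromies at the two horizons [8]. The radial equation is a reduced confluent Heun equation [9], and its connection formula [10] gives exact amplitudes [11].

For coupled fields, Zhou [12] has recently separated the sixteen polarizations of the STU model on the rotating black hole (see also Santos [13] for minimal supergravity). Zhou removes the spurious singularities by lifts along the gauge circles, an idea we also use, and expresses the reflected energy through one entry of a monodromy matrix. To our knowledge, no exact relation to AdS₃ has been given for fields other than free scalars.

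In this paper we establish such a relation for the whole bosonic spectrum. We show that the reflection matrix is diagonal in an orthonormal basis of channels, with eigenvalues

$$
R=\frac{Z\,G_\nu-e^{-i\pi\nu}}{1-e^{-i\pi\nu}Z\,G_\nu},\qquad
G_\nu=\frac{\Gamma(h-im_L)\,\Gamma(h-im_R)}{\Gamma(1-h-im_L)\,\Gamma(1-h-im_R)} .
\tag{1}
$$

Here $h=(1+\nu)/2$ and $m_{L,R}=\omega/4\pi T_{L,R}$. The function $G_\nu$ is the BTZ response of an operator of weights $(h,h)$. The index $\nu$ is fixed by the monodromy at infinity, and $Z$ is positive whenever $\nu$ is real. Behind (1) lies a matrix identity, Eq. (14), which also covers the degenerate values of $\nu$. The derivation needs no master equations.

Sec. II sets up the scattering from the bubble. Sec. III matches it to an exact AdS₃. In Sec. IV we compute $\nu$ and $Z$ for the test fields, and Sec. V discusses the scope of the results.

## II. Scattering from an AdS₃ bubble

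### A. Background and perturbations

The massless fields of type IIB theory on T⁵ form maximal 5D supergravity [14]. Its bosons are the metric, 27 vectors with a Chern–Simons term, and 42 scalars. The scalars parametrize the vector kinetic matrix $\mathcal M$.

For $I=1,5,n$ take boosts $\alpha_I>0$, with $s_I=\sinh\alpha_I$ and $c_I=\cosh\alpha_I$. Set

$$
x=r^2/r_0^2,\quad \Delta=x(x-1),\quad H_I=x+s_I^2,\quad P=H_1H_5H_n,\quad X_I=P^{1/3}/H_I .
$$

The black hole is

$$
ds^2=-\frac{\Delta}{P^{2/3}}dt^2+r_0^2P^{1/3}\Big(\frac{dx^2}{4\Delta}+d\Omega_3^2\Big),\qquad A^I=\frac{s_Ic_I}{H_I}\,dt .
\tag{2}
$$

The matrix $\mathcal M$ is diagonal. It equals $X_I^{-2}$ on $A^I$, and $X_I$ on an octet of further vectors for each $I$. The outer and inner horizons lie at $x=1$ and $x=0$. The two temperatures are [7]

$$
T_{R,L}^{-1}=2\pi r_0\,(c_1c_5c_n\pm s_1s_5s_n).
\tag{3}
$$

For a frequency $\omega>0$ we define

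$$
q=\frac{\omega^2r_0^2}{4},\qquad \theta_\pm=\frac{m_R\pm m_L}{2},\qquad \beta_\pm=2\pi\theta_\pm,\qquad p_{L,R}=e^{-\omega/2T_{L,R}} .
$$

Then $\theta_+^2=qP(1)$, $\theta_-^2=qP(0)$, and

$$
p_Lp_R=e^{-2\beta_+}=e^{-\omega/T_H},\qquad p_L+p_R=2e^{-\beta_+}\cosh\beta_- .
\tag{4}
$$

Consider perturbations proportional to $e^{-i\omega t}$ which belong to a fixed representation of SO(4). We use the variables $\Phi=(P^{-1/3}\delta g,\ \delta A,\ \mathcal M^{-1}\delta\mathcal M)$. The background $g$, $\mathcal M$ and $\sqrt{-g}$ are each $P^{1/3}$ times a rational function of $x$, and the cube roots cancel in every field equation. Thus $\Phi$ obeys ordinary differential equations with rational coefficients.

Any local solution can be put in harmonic (de Donder and Lorenz) gauge by solving an inhomogeneous linear equation. In this gauge the system has principal part $\Box$ and is singular only at $x=0,1,-s_I^2,\infty$. A gauge parameter relating two solutions obeys an equation of the same type. Hence the space $V$ of solutions modulo gauge is finite dimensional, and it can be continued along any path avoiding these points. We denote by $M_+$, $M_-$ and $M$ the counterclockwise monodromies around $x=1$, around $x=0$ and along a large circle.

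Let $J(\Phi,\Phi')$ be the outward flux of the symplectic current through a surface of constant $x>1$. This Hermitian form is gauge invariant and independent of $x$. It is built from $\overline{\Phi(\bar x)}$ and $\Phi'(x)$ with rational coefficients. Since conjugation reverses a loop,

$$
J(M\Phi,\Phi')=J(\Phi,M\Phi'),\qquad J(M_+\Phi,\Phi')=J(\Phi,M_+\Phi').
\tag{5}
$$

### B. Zeros of the harmonic functions

We first show that the points $x=-s_I^2$ have trivial monodromy. Take the $s_I$ distinct, and lift to six dimensions with $A^n$ as the Kaluza–Klein vector. With $\Lambda=\sqrt{H_1H_5}$, the metric $X_n^{1/2}ds^2+X_n^{-3/2}(dy+A^n)^2$ becomes

$$
ds_6^2=\frac{H_n\,dy^2+2s_nc_n\,dy\,dt-(x-c_n^2)\,dt^2}{\Lambda}+r_0^2\Lambda\Big(\frac{dx^2}{4\Delta}+d\Omega_3^2\Big).
\tag{6}
$$

The quadratic form in the numerator has determinant $-\Delta$. The 6D scalars and three-form involve only $H_1$ and $H_5$, and the 6D vectors vanish. So the 6D background is holomorphic and nondegenerate at $H_n=0$, with $g^{xx}\neq0$.

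The 5D and 6D perturbations of the metric, scalars and field strengths are related algebraically. The coefficients are rational in $x$ up to powers of $H_1$ and $H_5$, so they are single valued near $H_n=0$. Potentials add no branching, because a closed form $F$ of frequency $\omega$ equals $d(i\,\iota_{\partial_t}F/\omega)$.

Now lift a solution given near $H_n=0$ and choose the radial gauge, in which all components with an $x$ index vanish. The tangential equations are ordinary differential equations which are regular at $H_n=0$, so the solution extends over that point. The constraints persist by analyticity. Reducing back to five dimensions gives a single valued representative.

U-duality permutes the three $A^I$, so the same holds at $H_1=0$ and $H_5=0$. With a suitable path to $x=0$ we obtain

$$
M=M_+M_- .
\tag{7}
$$

Monodromies along fixed loops are continuous in the charges. Hence (7) also holds when some $s_I$ coincide.

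### C. Asymptotic states

In an orthonormal frame the harmonic gauge system reads, at large $r$,

$$
\Phi''+\frac3r\Phi'+\omega^2\Phi=O(r^{-2})\,\Phi+O(r^{-2})\,\Phi',
$$

with coefficients analytic in $1/r$. For each constant $\epsilon$ there is a unique solution with [15]

$$
\Phi_\epsilon\sim\epsilon\,r^{-3/2}e^{i\omega r},\qquad -\pi<\arg r<2\pi .
\tag{8}
$$

These outgoing solutions are exactly those which decay along $\arg r=\pi/2$. Together with the analogous incoming solutions they span all solutions.

The gauge conditions and the residual gauge parameters satisfy systems of the same type. By uniqueness, $\Phi_\epsilon$ obeys the gauge conditions precisely when $\epsilon$ is transverse, and it is pure gauge when $\epsilon$ is. Likewise, a sum of outgoing and incoming solutions obeys the gauge conditions only if each part does.

Let $\mathcal H\subset V$ be the space of outgoing waves. Evaluating the flux at infinity shows that $V$ is the $J$-orthogonal sum of $\mathcal H$ and the incoming waves. The form $J$ is positive definite on the former and negative definite on the latter. We use it as the inner product $\langle\,,\rangle$ on $\mathcal H$.

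One circuit in $x$ is half a circuit in $r$. Thus $(M^{\pm1}\Phi)(r)=\mathcal P\,\Phi(e^{\pm i\pi}r)$, where $\mathcal P^2=1$ accounts for the frame vectors which are odd in $r$. By (8), $M\mathcal H$ is the space of incoming waves.

Along $\arg r=\pi/2$, the growing terms of $M\Phi_\epsilon$ and $M^{-1}\Phi_\epsilon$ carry the factors $e^{-3\pi i/2}$ and $e^{3\pi i/2}$. They cancel in the sum. Therefore

$$
\Sigma=M+M^{-1}
$$

preserves $\mathcal H$. It is self-adjoint there by (5). Using $M^2=M\Sigma-1$, we find for $u,u'\in\mathcal H$

$$
J(u,Mu')=0,\qquad J(Mu,Mu')=-\langle u,u'\rangle .
\tag{9}
$$

### D. Analysis of the horizons

Near either horizon use ingoing Eddington–Finkelstein coordinates $(v,z)$, with the horizon at $z=0$. The harmonic gauge system, with $d$ components, takes the form

$$
z\Phi''+\big[N-i\omega/\kappa+O(z)\big]\Phi'+O(1)\,\Phi=0 .
$$

The matrix $N$ is independent of $\omega$. The signed surface gravity satisfies $\omega/\kappa=2\theta_+$ at the outer horizon and $\omega/\kappa=-2\theta_-$ at the inner one.

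For all but finitely many real $\omega$, the Frobenius recursion gives $d$ holomorphic solutions. Outgoing coordinates give $d$ more, with relative monodromy $e^{-2\pi\omega/\kappa}$, so the two families span all solutions. Comparison with the indicial equation shows that $N$ has integer eigenvalues. There are thus no exceptional real $\omega\ne0$.

Passing to $V$, each horizon gives a splitting into ingoing-regular and outgoing-regular waves. On these $M_+=e^{\pm\beta_+}$ and $M_-=e^{\mp\beta_-}$, the upper sign referring to ingoing waves. In particular

$$
M_\pm+M_\pm^{-1}=2\cosh\beta_\pm .
\tag{10}
$$

We also need the sign of the flux. For an ingoing-regular wave choose the gauge $\delta g_{v\mu}=\delta\kappa=\delta A_v=0$ on the horizon. This requires inverting only $\partial_v$ and $\partial_v\pm\kappa$, which is possible for real $\omega\neq0$. The linearized Raychaudhuri equation $(\partial_v-\kappa)\delta\vartheta=0$ then removes the trace of $\delta g_{AB}$ on S³. As in [16], the symplectic flux reduces to a positive multiple of

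$$
-\omega\int_{S^3}\Big(|\delta g^{\rm TF}_{AB}|^2+|\delta A_A|^2+|\delta\mathcal M|^2\Big),
\tag{11}
$$

with norms given by the positive kinetic matrices. The Chern–Simons contribution $\delta A\wedge\delta A\wedge F$ vanishes, since the background $F$ pulls back to zero on the horizon. Outgoing-regular waves have the opposite sign.

Let $V_{\rm in}$ and $V_{\rm out}$ be the two subspaces at the outer horizon. They are orthogonal by (5), and $J$ is nondegenerate. So $J$ is negative definite on $V_{\rm in}$ and positive definite on $V_{\rm out}$. It follows that $V_{\rm in}$ is a graph over the incoming waves,

$$
V_{\rm in}=\{Mu-Ru:\ u\in\mathcal H\},\qquad \mathcal A=1-R^\dagger R>0 .
\tag{12}
$$

This defines the reflection matrix $R$ and the matrix $\mathcal A$ of absorption coefficients. For a free scalar, $R=(-1)^le^{2i\delta_l}$.

## III. Scattering from an exact AdS₃

### A. Channels of the bubble

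By (7) and (10),

$$
\Sigma=M_+M_-+M_-M_+-2\cosh\beta_+\,M_--2\cosh\beta_-\,M_++4\cosh\beta_+\cosh\beta_- .
$$

Since $M_+^2=2\cosh\beta_+M_+-1$, this operator commutes with $M_+$. (This is the algebra familiar from pairs of projections [17].) Hence $\Sigma$ preserves $V_{\rm in}$. As $\Sigma(Mu-Ru)=M\Sigma u-\Sigma Ru$, we get $[\Sigma,R]=0$.

Take $\Phi=Mu-Ru$ and $\Phi'=Mu'-Ru'$. Then $M\Phi'=M(\Sigma-R)u'-u'$, and (9) gives

$$
J(\Phi,\Phi')=-\langle u,\mathcal Au'\rangle,\qquad J(\Phi,M\Phi')=-\langle u,(\Sigma-R-R^\dagger)u'\rangle .
\tag{13}
$$

Equation (10) for the inner horizon reads $M_+^{-1}M+(\Sigma-M)M_+=2\cosh\beta_-$. We evaluate it between $\Phi$ and $\Phi'$, on which $M_+=e^{\beta_+}$. This yields

$$
2\sinh\beta_+\,(\Sigma-R-R^\dagger)=\mathcal A\,(e^{\beta_+}\Sigma-2\cosh\beta_-).
$$

By (4), this is the exact identity

$$
\boxed{(1-p_Lp_R)\,(\Sigma-R-R^\dagger)=(1-R^\dagger R)\,(\Sigma-p_L-p_R).}
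\tag{14}
$$

Restrict (14) to an eigenspace of $\Sigma$. If $\Sigma\ne p_L+p_R$, completing the square shows that $R$ is a real constant plus a multiple of a unitary matrix. If $\Sigma=p_L+p_R$, then $R+R^\dagger$ is a constant. In both cases $R$ is normal.

Hence $\mathcal H$ has an orthonormal basis of common eigenvectors of $\Sigma$ and $R$. We call them channels. From now on $\Sigma$ and $R$ denote the eigenvalues in a channel $u$, and we write

$$
\Sigma=-2\cos\pi\nu .
\tag{15}
$$

### B. BTZ response

On the BTZ black hole with temperatures (3), consider a scalar with $({\rm mass})^2=\nu^2-1$ in AdS units and no momentum along the string. With the horizons at $x=1$ and $x=0$, it obeys

$$
\partial_x(\Delta\,\partial_x\psi)+\Big[\frac{\theta_+^2}{x-1}-\frac{\theta_-^2}{x}-\frac{\nu^2-1}{4}\Big]\psi=0 .
\tag{16}
$$

The ingoing solution is

$$
\psi_{\rm in}=(1-1/x)^{-i\theta_+}\,x^{-h}\,F(h-im_L,\,h-im_R;\,1-2i\theta_+;\,1-1/x).
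$$

For non-integer $\nu$, let $\psi_+\sim x^{h-1}$ and $\psi_-\sim x^{-h}$ be the solutions given by power series at infinity. For $\nu>0$ they are the non-normalizable and normalizable modes. The hypergeometric connection formula gives

$$
\psi_{\rm in}\propto\psi_++\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,G_\nu\,\psi_- .
\tag{17}
$$

The outgoing solution has $m_{L,R}\to-m_{L,R}$. The three monodromies of (16) have unit determinant and traces $2\cosh\beta_+$, $2\cosh\beta_-$ and $-2\cos\pi\nu$.

### C. Exact matching and absorption coefficient

For a channel $u$, let $E\subset V$ be the plane spanned by $u$ and $Mu$. It is invariant under $M$. It is also invariant under $M_+$, because it is spanned by $Mu-Ru\in V_{\rm in}$ and $u-\bar RMu\in V_{\rm out}$. On $E$ the monodromies have unit determinant and the same three traces as for (16).

We use a classical theorem [18]: two irreducible pairs in SL(2,ℂ) are simultaneously conjugate if the traces of the two matrices and of their product agree. Here the pair is reducible only for $\Sigma=2\cosh(\omega/2T_L)$ or $\Sigma=2\cosh(\omega/2T_R)$.

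Outside these values there is therefore an isomorphism from the solutions of (16) onto $E$ which commutes with analytic continuation. It takes ingoing waves to ingoing waves and outgoing waves to outgoing waves. This isomorphism replaces the approximate matching of [6].

For non-integer $\nu$, decompose $u$ into eigenvectors of $M$:

$$
u=F_--e^{-i\pi\nu}F_+,\qquad MF_\pm=-e^{\pm i\pi\nu}F_\pm .
\tag{18}
$$

A short calculation gives

$$
Mu-Ru\propto F_+-\mathcal KF_-,\qquad \mathcal K=\frac{R+e^{-i\pi\nu}}{1+e^{-i\pi\nu}R}.
\tag{19}
$$

The isomorphism maps $\psi_\pm$ to multiples of $F_\pm$. Comparing (17) with (19), we find $\mathcal K=ZG_\nu$, where $Z$ is fixed by the ratio of these multiples. Solving for $R$ gives (1). Since the isomorphism acts on all solutions, the same $Z$ serves for every boundary condition at the horizon.

Let $\nu$ be real and non-integer. The wave $u-\bar RMu$ has reflection amplitude $1/\bar R$, for which (19) gives $\bar{\mathcal K}$. Its BTZ response is $\bar G_\nu$. Hence $\bar{\mathcal K}=Z\bar G_\nu$, so $Z$ is real. The reflection formula for the gamma function then turns $1-|R|^2$ into

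$$
\mathcal A=\frac{2Z\sin^2\pi\nu}{\pi^2}\,\sinh\frac{\omega}{2T_H}\;
\frac{\big|\Gamma(h-im_L)\,\Gamma(h-im_R)\big|^2}{\big|1-e^{-i\pi\nu}ZG_\nu\big|^2}.
\tag{20}
$$

In particular $Z>0$. The numerator is the BTZ absorption rate, and the denominator is the only change in its form.

For any $\nu$, (14) can be rewritten as

$$
\mathcal A\,\big[(1-p_L)(1-p_R)+\Sigma-2\big]=(1-p_Lp_R)\,\big[\,|1-R|^2+\Sigma-2\,\big].
\tag{21}
$$

The thermal factor $(1-p_Lp_R)/[(1-p_L)(1-p_R)]$ of [1] thus enters an exact relation between absorption and elastic scattering.

### D. Degenerate cases and a bound

Continue $V$ to a real point with $0<x<1$, and let $J'$ be the flux there. It is nondegenerate, since it equals $J(\cdot,M_+^{\pm1}\cdot)$. Both $M_+$ and $M_-$ are symmetric with respect to it.

Let $\varepsilon_\pm$ be $+1$ on ingoing-regular and $-1$ on outgoing-regular waves at the respective horizon. Then $M_\pm=\cosh\beta_\pm\pm\varepsilon_\pm\sinh\beta_\pm$, and

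$$
\Sigma=2\cosh\beta_+\cosh\beta_--\sinh\beta_+\sinh\beta_-\,(\varepsilon_+\varepsilon_-+\varepsilon_-\varepsilon_+).
$$

By (11), both forms $-J'(\cdot,\varepsilon_\pm\cdot)$ are positive definite. So $\varepsilon_+\varepsilon_-$ is a positive operator with respect to the first of them. Its inverse is $\varepsilon_-\varepsilon_+$, and the sum of the two is at least 2. Therefore $\Sigma\le2\cosh(\omega/2T_L)$.

For $p=p_L$ or $p=p_R$, (14) is equivalent to

$$
(1+p^2-p\Sigma)\,(|R|^2-p_Lp_R)=(1-p_Lp_R)\,|R-p|^2 .
\tag{22}
$$

The only possible reducible case is thus $\Sigma=2\cosh(\omega/2T_L)$, and there $R=p_L$.

For $p=p_R$ the first factor in (22) is positive, so $|R|^2\ge p_Lp_R$. Equality would force $R=p_R$, contradicting $p_R<p_L$. Hence every channel obeys

$$
\mathcal A<1-e^{-\omega/T_H}.
\tag{23}
$$

This says that the pure absorption coefficient of Bekenstein and Meisels [19] is below one. In the STU sector the non-strict inequality already follows from Eq. (12) of [12].

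## IV. Explicit matching for the test fields

### A. Radial equations

Write $\partial_\tau=\Delta\,\partial_x$, with $\tau=\ln(1-1/x)$. We bring each field to the form

$$
\partial_\tau\Psi=\mathcal C(x)\Psi,\qquad \mathcal C=\begin{pmatrix}-B&\Pi\\-D&B\end{pmatrix}.
\tag{24}
$$

Here $\Pi$ is a monic quadratic, $B$ is at most linear, $D=qx+{\rm const}$, and $\det\mathcal C=qP$ at $x=0,1$. Eliminating $\Psi_2$ shows that $\phi=\Psi_1/\sqrt\Pi$ obeys

$$
\phi_{\tau\tau}+\Big[\Pi D-B^2+B_\tau-B\,\frac{\Pi_\tau}{\Pi}-U_0\Big]\phi=0,\qquad U_0=\Pi^{1/2}\,\partial_\tau^2\,\Pi^{-1/2}.
\tag{25}
$$

**Fixed scalars.** The s-wave equations of [3] are

$$
\phi_{\tau\tau}+\Big[qP-\frac{2a(a+1)\Delta}{(x+a)^2}\Big]\phi=0,
\tag{26}
$$

where $a=r_\pm^2/r_0^2$. The two values of $-a$ are precisely the roots of $P'$. Hence $P=(x+a)^2(x+a')+P(-a)$, with $a'=\sum_Is_I^2-2a$. Take

$$
\Pi=(x+a)^2,\quad B=g\,(x+a)-x+\tfrac12,\quad D=q(x+a')+g(g-1),\quad g=-\frac{qP(-a)+\frac14}{a(a+1)} .
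\tag{27}
$$

Then $\Pi D-B^2=qP+(g-1)\Delta$, and (25) reduces to (26).

**Octets.** Let $(I,J,K)$ be a permutation of the three charges. Each vector $Y$ of octet $I$ pairs with an intermediate scalar $\eta$ in an SO(1,2)/SO(2) sigma model. In the basis $\big((A^J\pm A^K)/\sqrt2,\ (A^J\mp A^K)/\sqrt2,\ Y\big)$ the kinetic matrix is $X_I\,[2\mathbf n\mathbf n^T-{\rm diag}(1,-1,-1)]$, with

$$
\mathbf n=\Big(\cosh\tfrac{\eta}{\sqrt2}\cosh\rho,\ \cosh\tfrac{\eta}{\sqrt2}\sinh\rho,\ \sinh\tfrac{\eta}{\sqrt2}\Big),\qquad e^{2\rho}=H_J/H_K .
$$

Each sign occurs four times in an octet. With $\mathcal F=F^J/X_J\pm F^K/X_K$, the quadratic Lagrangian is

$$
-\tfrac12(\partial\eta)^2-\tfrac12\eta^2(\partial\rho)^2-\tfrac14X_IF_Y^2-\tfrac12X_I^{1/2}\eta\,F_Y\!\cdot\!\mathcal F-\tfrac18\eta^2\mathcal F^2,
\tag{28}
$$

together with the term $\frac12A^I\wedge F_Y\wedge F_Y$, up to sign.

For a transverse harmonic with curl eigenvalue $k=\pm(l+1)$, the amplitude $\chi$ of $Y$ obeys

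$$
\chi_{\tau\tau}-\frac{\Delta}{H_I}\chi_\tau+\Big[qP-\frac{k^2\Delta}{4}+\frac{k\,s_Ic_I\Delta}{2H_I}\Big]\chi=0 .
$$

The Chern–Simons sign has been absorbed into $k$. This is the equation for $\Psi_2$ in (24) with

$$
\Pi=H_JH_K-\frac{k^2(x-c_I^2)}{4q},\qquad B=\frac{k\,s_Ic_I}{2},\qquad D=qH_I .
\tag{29}
$$

For a scalar harmonic, $\eta$ mixes with the electric field of $Y$. Put $\ell=\sqrt{l(l+2)}$, $\Pi=H_JH_K$, and

$$
C=\cosh(\alpha_J\pm\alpha_K),\qquad S=\sinh(\alpha_J\pm\alpha_K),\qquad W=x\cosh(\alpha_J\mp\alpha_K)\pm s_Js_K .
$$

Let $\varrho=r_0P^{1/6}$ be the radius of the sphere, and let $E_Y$ and $\mathcal E$ be the radial electric fields of $F_Y$ and $\mathcal F$. Then $\varrho\,\mathcal E=2SW/\Pi$.

For the displacement $\mathcal D=\varrho^3X_I^{1/2}(X_I^{1/2}E_Y+\eta\mathcal E)$, Maxwell's equations on the $(t,x)$ plane give $\nabla^a\big(\nabla_a\mathcal D/(\varrho X_I)\big)=\ell^2E_Y$. We set $\zeta=\mathcal D/(\ell r_0^2\sqrt\Pi)$ and use the identity

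$$
\rho_\tau^2+\frac{\Delta S^2W^2}{2\Pi^2}=U_0+\frac{C\Delta W}{\Pi}.
$$

The equations for $\eta$ and $\zeta$ become

$$
\Big[\partial_\tau^2+qP-U_0-\frac{\ell^2\Delta}{4}\Big]\binom{\eta}{\zeta}
=\frac{\Delta W}{\Pi}\begin{pmatrix}C&-\ell S/2\\-\ell S/2&0\end{pmatrix}\binom{\eta}{\zeta}.
\tag{30}
$$

The mixing matrix is constant, so the fields decouple for every $l$. Its eigenvalues are $\gamma S^2$, where $S^2\gamma^2-C\gamma=\ell^2/4$. Each decoupled equation is (25) with

$$
\Pi=H_JH_K,\qquad B=-\gamma\,(Cx\mp s_Js_K),\qquad D=qH_I+\gamma^2 .
\tag{31}
$$

This follows from $(Cx\mp s_Js_K)^2=\Pi+S^2\Delta$ and $(Cx\mp s_Js_K)\,\Pi'=2C\Pi-S^2W$.

For $l=0$ only the root $\gamma=C/S^2$ is physical, and it gives the two equations of [4]. If $S=0$, the root at infinity is a free scalar.

### B. Weight and normalization

We solve (24) with minimal solutions of a recurrence, in the spirit of [20]. Assume that $\nu$ is not an integer and that the monodromy is irreducible.

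The matrix $\mathcal C(1)+i\theta_+$ has rank one. Write it as $\mathbf u\mathbf v^T$, so that $\mathbf v^T\mathbf u=2i\theta_+$. Put $\Psi=(1-1/x)^{-i\theta_+}\tilde\Psi$ and $w=\mathbf v^T\tilde\Psi/(x-1)$.

An eigenvector of $M$ with eigenvalue $e^{2\pi i\sigma}$ has expansions $\tilde\Psi=\sum\tilde\Psi_jx^j$ and $w=\sum w_jx^j$ over $j\in\sigma+\mathbb Z$, convergent for $|x|>1$. Let $\chi_j$ be the second component of $\tilde\Psi_j$. Then (24) gives

$$
\big(j+i\theta_++\mathcal C(0)\big)\tilde\Psi_j=e_1\chi_{j-1}+\mathbf u\,w_{j-1},\qquad w_j=w_{j-1}-\mathbf v^T\tilde\Psi_j .
$$

The matrix on the left has determinant $d_j=(j+im_L)(j+im_R)$. Thus $\xi_j=(\chi_j,w_j)^T$ obeys $d_j\xi_j=j^2L(j)\xi_{j-1}$, where

$$
j^2L(j)=\begin{pmatrix}0&0\\0&d_j\end{pmatrix}+\begin{pmatrix}e_2^T\\-\mathbf v^T\end{pmatrix}\big(j+i\theta_+-\mathcal C(0)\big)\,\big(e_1\ \ \mathbf u\big).
\tag{32}
$$

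Since $u_2v_1=-D(1)$, we have $j^4\det L=d_j\,[D(0)-D(1)]=-qd_j$.

At large $|j|$, the entries $L_{11}$ and $L_{22}-1$ are $O(j^{-2})$, and the off-diagonal entries are $O(j^{-1})$. A step out of the second component and back therefore costs $O(j^{-2})$, which is summable. So for every $q$ the limits

$$
\lambda(j)=\lim_{n\to\infty}e_2^TL(j+n)\cdots L(j+1),\qquad
\mu(j)=\lim_{n\to\infty}L(j)L(j-1)\cdots L(j-n)\,e_2
\tag{33}
$$

exist. Moreover $\lambda\to e_2^T$ as $j\to+\infty$, and $\mu\to e_2$ as $j\to-\infty$.

Two solutions of the recurrence are

$$
\xi_j^{-}=\frac{\Gamma(-j-im_L)\Gamma(-j-im_R)}{\Gamma(-j)^2}\,\mu(j),\qquad
\xi_j^{+}=\frac{(-1)^{j-\sigma}q^{\,j}}{\Gamma(j+1)^2}\binom{\lambda_2(j)}{-\lambda_1(j)} .
\tag{34}
$$

The determinant of any two independent solutions changes by the factor $-q/d_j$ at each step. Hence a solution independent of $\xi^-$ grows factorially as $j\to-\infty$. A solution independent of $\xi^+$ decays no faster than a power as $j\to+\infty$.

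The series therefore converge for all $|x|>1$ precisely when $\xi^+$ and $\xi^-$ are proportional, that is, when $\lambda(\sigma)\mu(\sigma)=0$. By (15), this happens at $\sigma=h-1$ and $\sigma=-h$. At these points define $\varkappa(\sigma)$ by $(\lambda_2,-\lambda_1)^T=\varkappa\,\mu$.

Let $F_+$ and $F_-$ be the solutions with coefficients $\xi^+$ at $\sigma=h-1$ and $\sigma=-h$. Along $\arg x=\pi$, the terms of the series for the second component are asymptotic to those of $e^{i\pi\sigma}I_{2\sigma}(2\sqrt{q|x|})$. The leading growth is thus $e^{i\pi\sigma}$ times a function independent of $\sigma$. It cancels in $F_--e^{-i\pi\nu}F_+$, so this normalization agrees with (18).

At $x=1$ the function $w$ is holomorphic for the ingoing wave and behaves as $(x-1)^{2i\theta_+-1}$ for the outgoing one. There is no other singularity on $|x|=1$. By Darboux's theorem, the outgoing amplitude is a $\sigma$-independent constant times

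$$
\lim_{n\to\infty}n^{2i\theta_+}w_{\sigma-n}
=\frac{q^{\sigma}\,\varkappa(\sigma)\,\Gamma(-\sigma)^2}{\Gamma(\sigma+1)^2\,\Gamma(-\sigma-im_L)\,\Gamma(-\sigma-im_R)} .
$$

This amplitude must cancel in $F_+-\mathcal KF_-$. Taking the ratio of its two values gives $\mathcal K=ZG_\nu$, with

$$
\boxed{\lambda(h-1)\,\mu(h-1)=0,\qquad Z=q^{\nu}\left[\frac{\Gamma(1-h)}{\Gamma(h)}\right]^4\frac{\varkappa(h-1)}{\varkappa(-h)} .}
\tag{35}
$$

Equations (1) and (35), with the data (27), (29) or (31), give the exact amplitudes of these fields.

### C. Low energy absorption cross section

As a check, we recover the fixed scalar cross sections from (21). Put

$$
b=\sum_Is_I^2+1-a,\qquad P_{10}=P(1)-P(0)=(2a+1)b-a(a+1).
$$

At $q=0$, (26) is regular at $x=\infty$, where $\tau=0$. First order perturbation theory for $M$ involves only the polar part

$$
P=-\tau^{-3}+(a+b+\tfrac12)\,\tau^{-2}-P_{10}\,\tau^{-1}+\cdots .
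$$

It gives

$$
\Sigma-2=-4\pi^2q^2\big[(a+b+\tfrac12)^2-P_{10}-2a(a+1)\big]+O(q^3)=-4\pi^2q^2\big(b^2+\tfrac14\big)+O(q^3).
$$

The static solution regular at the horizon is $[(2a+1)x-a]/(x+a)$. Matching it to Bessel functions gives the leading phase shift $\delta_0=\pi q\,[b+1/(4a+2)]$. Hence, at leading order,

$$
|1-R|^2+\Sigma-2=\frac{4\pi^2q^2P_{10}}{(2a+1)^2}.
$$

Using $qP_{10}=m_Lm_R$ in (21), we obtain

$$
\sigma_{\rm abs}=\frac{4\pi}{\omega^3}\,\mathcal A\ \longrightarrow\ \frac{A_H}{(2a+1)^2},\qquad A_H=2\pi^2r_0^3c_1c_5c_n .
\tag{36}
$$

For $r_1=r_5\gg r_0,r_n$ the two values of $a$ are $r_1^2/r_0^2$ and approximately $r_1^2/(3r_0^2)$. Then (36) gives $\frac14A_H(r_0/r_1)^4$ and $\frac94A_H(r_0/r_1)^4$, the values quoted in [6].

## V. Discussions

We have shown that the correspondence suggested in [6] needs neither of its two limits and is not restricted to test scalars. At each frequency, the bosonic perturbations of the bubble split into channels which have the monodromy of BTZ scalars with temperatures (3). The boundary condition at the horizon enters the amplitude (1) only through the BTZ response.

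An exact AdS₃ alone does not supply $\nu$ and $Z$. These depend on the frequency and on how the field propagates between the horizon and flat space. This explains why the cross sections compared in [6] can agree in form and still differ by field dependent factors such as 3.

We have evaluated $\nu$ and $Z$ for the 96 octet polarizations in all partial waves and for the two s-wave fixed scalars. The 16 free scalars are covered by the known Heun formulas [10,11]. This makes the whole s-wave S-matrix explicit. For the STU sector with $l>0$, the relations (1), (14) and (23) are established, but we have not evaluated $\nu$ and $Z$. The separated systems of [12] are a natural starting point for doing so. Fermions, rotation and modes with Kaluza–Klein momentum have not been treated.
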